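\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Soliton Thouless pumping by any integer, engineered by constant inter-site nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that time-independent inter-site nonlinearities can pump a soliton of the three-site diagonal Aubry-Andr\'e-Harper model through any integer number of cells per cycle, while the soliton stays in one band of Chern number $+1$. For weak hopping, the displacement is a closed function of the nonlinear coefficients. The soliton gains peaks at one end as it broadens and loses them at the other end as it contracts. It is linearly stable throughout the cycle, even inside a finite gap, and its sweeping rate has no lower limit. The displacements of the solitons from the lowest and highest bands add up to two.
\end{abstract}
\maketitle

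\section{Introduction}

A soliton in a Thouless pump \cite{Thouless} normally follows a Wannier function and advances by the Chern number (CN) of its band \cite{J21,J22,Fu,Mostaan}. Exceptions have been found numerically. Tao, Wang and Xu obtained displacements $0$, $-2$ and $-3$ at CN $=-1$, and traced them to passages between Wannier functions through inter-site solitons \cite{Tao}. Jiang and Zhao added inter-site nonlinearities (ISN) to a diagonal Aubry-Andr\'e-Harper (AAH) model and reached $2$, $3$ and $4$ cells at CN $=+1$ \cite{JZ}. They noticed that the extra transport follows a strong broadening of the soliton. Once a soliton branch is known, its displacement can be expressed as a supercell CN \cite{Tao} or as the winding of a Zak phase \cite{Hu}. These descriptions do not say which integers occur, or which coefficients produce them.

Stability is a second difficulty. The anomalous gap solitons of Ref.~\cite{JZ} are weakly unstable, and they break up if the drive is too slow. It is therefore unclear whether large displacements can survive the adiabatic limit.

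We settle both questions for the equation of Ref.~\cite{JZ}. We keep its modulation, its CNs and the form of its nonlinearity, and take the hoppings small. Every integer displacement then occurs, it is given by an explicit formula, and it persists for arbitrarily slow driving. Each elementary step is a many-peak version of the passage described in Ref.~\cite{Tao}. The new point is that there can be arbitrarily many steps and that all of them have the same direction.

Section~\ref{II} states and proves the result. Section~\ref{III} compares solitons from different bands, and Sec.~\ref{IV} discusses the scope. All arguments are analytical.

\section{Arbitrary soliton transport induced by inter-site nonlinearities}\label{II}

On an infinite chain with cells $n$ and sites $i=1,2,3$, consider
\begin{equation}
i\partial_t\psi_{n,i}=[H(\theta)\psi]_{n,i}+\sigma\sum_j g_{ij}|\psi_{n,j}|^2\psi_{n,i},
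\qquad g_{ij}=g_{ji},\quad \sigma=\pm1, \label{nls}
\end{equation}
where $H$ has the Bloch form
\begin{equation}
H(k,\theta)=\begin{pmatrix}J_1&J_4&J_5e^{-ik}\\ J_4&J_2&J_4\\ J_5e^{ik}&J_4&J_3\end{pmatrix},
\qquad J_i=\sin[\theta-2\pi(i-1)/3]\quad(i\le3).
\end{equation}
The particle number $N_B=\|\psi\|^2$ is conserved. At $J_4=J_5=1$ the CNs are $+1,-2,+1$ \cite{JZ}. A double eigenvalue $E$ requires $H(k,\theta)-E$ to have rank one, which forces $J_1=J_3$ and $|J_5-J_4^2/J_5|=3/2$. The CNs are thus the same for all $0<J_4\le J_5\le1$.

We parametrize the constants as
\begin{equation}
g_{11}=g_{22}=g_{33}=1,\qquad J_5=\delta,\qquad g_{13}=\frac{9B}{4\delta^2},\qquad N_B=\frac{4J_4\delta}{3\lambda}.
\end{equation}
Define
\begin{equation}
m(g)=\begin{cases}2,& g>-1,\\ \lfloor W(g)\rfloor-1,& -\sqrt{1+2B}<g<-1,\end{cases}
\qquad W(g)=\frac{2\pi}{\arccos[(g^2-1)/2B]} .
\end{equation}
Call $g$ admissible if it lies in the first range, or in the second with $W(g)$ not an integer.

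\medskip\noindent\textbf{Theorem.} \emph{Fix $B>4/3$, $\sigma=\pm1$ and admissible $g_{12},g_{23}$. Take $\lambda>0$ sufficiently small, then $\delta>0$ sufficiently small, then $J_4>0$ sufficiently small. Equation~\eqref{nls} has a smooth branch $\psi^s(\theta)$, $\theta\in\mathbb R$, of real, exponentially localized instantaneous solitons with particle number $N_B$ and the following properties.}

\emph{(i) Up to a sign, $\psi^s(\theta+2\pi)$ is $\psi^s(\theta)$ translated by}
\begin{equation}
D=1+\sigma\,[\,m(g_{12})+m(g_{23})-3\,]\quad\text{cells}. \label{D}
\end{equation}

\emph{(ii) The occupation of the lowest band is at least $1-C\delta^2$ for all $\theta$, with $C$ independent of $\delta$ and $J_4$. The chemical potential lies in the first finite gap for $\sigma=+1$ and below the spectrum for $\sigma=-1$.}

\emph{(iii) Every $\psi^s(\theta)$ is linearly stable.}

\emph{(iv) Let $\theta(t)=\Theta(\omega t)$, with $\Theta$ smooth on a fixed interval $[0,\tau_0]$. For all sufficiently small $\omega>0$, a solution of Eq.~\eqref{nls} stays within $O(\omega)$ of $\psi^s(\theta(t))$ in norm, up to a phase, for $0\le t\le\tau_0/\omega$. If $\Theta'(0)=0$, this holds for the solution that starts exactly at $\psi^s(\theta(0))$.}
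\medskip

For $g_{23}=1$, Eq.~\eqref{D} gives $D=m(g_{12})$ when $\sigma=+1$ and $D=2-m(g_{12})$ when $\sigma=-1$. The value $m=2$ is obtained at $g_{12}=1$, and any $m\ge3$ at
\begin{equation}
g_{12}=-\sqrt{1+2B\cos[2\pi/(m+3/2)]}.
\end{equation}
The proof also covers $B=0$ with $g_{12}=g_{23}=1$, where $D=1$. Hence \emph{every integer occurs}. For example, take $B=2$ and $\sigma=g_{23}=1$. Then $g_{12}=-1.8$, $-2$ and $-2.2$ give $D=5$, $7$ and $21$.

Below, a critical point is called nondegenerate if its Hessian has a bounded inverse. Such points persist, and are locally unique, by the implicit function theorem.

\subsection{Reduction to a single band}\label{red}

Change the sign of every second site, so that the hoppings become negative, and put $\vartheta=\theta-\pi/6$. Then
\[
J_2=-\cos\vartheta,\qquad J_1+J_3=\cos\vartheta,\qquad J_1-J_3=\sqrt3\sin\vartheta .
\]
The reflection $(n,i)\to(-n,4-i)$ sends $\vartheta$ to $2\pi-\vartheta$ and exchanges $g_{12}$ with $g_{23}$. It is enough to study $\pi\le\vartheta\le2\pi$.

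Removing the bonds between $(n,2)$ and $(n,3)$ leaves a Hamiltonian $H_b$ of identical trimers $\{(n-1,3),(n,1),(n,2)\}$. Let $e_0$ and $w$ be the lowest level of a trimer and its positive unit eigenvector. Write $w_n$ for the copy on trimer $n$, and $\Pi_w$ for the projection onto the span of the $w_n$. Put $K=(H_b-e_0)/N_B$. Let $S$ be zero on the $w_n$ and equal to $K^{-1}$ on their complement.

Solitons $\psi=\sqrt{N_B}\,\phi$ are critical points, on the unit sphere, of $\langle\phi,K\phi\rangle+R(\phi)$, where
\begin{equation}
R=-\frac{3\lambda}{2\delta}\,{\rm Re}\sum_n\bar\phi_{n,2}\phi_{n,3}+\frac\sigma2\sum_{n,i,j}g_{ij}|\phi_{n,i}|^2|\phi_{n,j}|^2 .
\end{equation}
They satisfy $K\phi+\frac12\nabla R=\tilde\mu\phi$, with chemical potential $\mu=e_0+N_B\tilde\mu$. For real $\phi$ we write
\begin{equation}
\phi=\sqrt{1-\|S^{1/2}\zeta\|^2}\,\sum_nc_nw_n+S^{1/2}\zeta,\quad \|c\|=1,
\qquad \mathcal E(c,\zeta)=\|\zeta\|^2+R(\phi). \label{E}
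\end{equation}
We let $\zeta$ range over all of $\ell^2$, since $\Pi_w\zeta$ decouples and vanishes at critical points. Nondegenerate critical points of $\mathcal E$ are nondegenerate real solitons. Pairing the stationary equation with $\sum c_nw_n$ removes $K$ and shows that $\tilde\mu$ is continuous in $(c,\zeta,w,S)$.

The functional $\mathcal E$ depends on $J_4$ and $\vartheta$ only through the finite-dimensional data $(w,S)$, and it does so continuously with all its derivatives. We now find the limit of the curve $(w,S)(\vartheta)$ as $J_4\to0$.

At $J_4=0$ a trimer splits into the site $(n,2)$ and a dimer. The lower dimer state has amplitudes $(q,\sqrt{1-q^2})$ and energy $e_-$, with
\[
q^2(1-q^2)=\frac{\delta^2}{3\sin^2\vartheta+4\delta^2},\quad q^2\le\tfrac12,\qquad
e_-=\tfrac12\cos\vartheta-\sqrt{\tfrac34\sin^2\vartheta+\delta^2}.
\]
The difference $J_2-e_-$ has one simple zero $\vartheta_c$, where $\cos\vartheta_c=(1/4+\delta^2/3)^{1/2}$ and $q=\frac23\delta+O(\delta^3)$. Away from $\vartheta_c$ the lowest level is simple and $S=O(J_4)$.

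Near $\vartheta_c$ the two lowest levels are coupled by $-J_4\sqrt{1-q^2}$, and the third level adds only $O(J_4^2)$. Their mixing angle obeys $\cot2\alpha=(J_2-e_-)/(2J_4\sqrt{1-q^2})$, and their splitting is $J_4\sqrt{1-q^2}/(\sin\alpha\cos\alpha)$. After reparametrization, the curve $(w,S)$ therefore converges uniformly to a path made of two arcs:
\begin{align}
\text{I:}\quad&w=(q,\sqrt{1-q^2},0),\qquad S=0,&&\pi\le\vartheta\le\vartheta_c;\nonumber\\
\text{II:}\quad&w=(q\cos\alpha,\sqrt{1-q^2}\cos\alpha,\sin\alpha),\qquad S=\varepsilon\,w'w'^{T},&&0\le\alpha\le\pi/2 .
\end{align}
On arc II, $q=q(\vartheta_c)$ and $\varepsilon=4\delta\sin\alpha\cos\alpha/(3\lambda\sqrt{1-q^2})$. Primes on $w$, and on $a,b,\gamma$ below, denote $d/d\alpha$. It suffices to construct a continuous branch of nondegenerate critical points along this compact path, because such a branch persists for small $J_4$.

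Put $P_n=c_n^2$. On arc I we have $\zeta=0$ and exactly
\begin{equation}
R=\frac\sigma2\sum_n(aP_n^2+2bP_nP_{n+1}),\qquad a=q^4+(1-q^2)^2,\quad b=\frac{9B}{12\sin^2\vartheta+16\delta^2}. \label{arcI}
\end{equation}
Since $B>4/3$, we have $0<a<b$ there for small $\delta$.

On arc II, let $u_n$ and $v_n$ be the amplitudes on the lower dimer state and on the site $(n,2)$. Then
\begin{equation}
R=-\lambda\sum_nv_nu_{n+1}+\frac\sigma2\sum_n\left(u_n^4+v_n^4+2g_{12}u_n^2v_n^2+2Bu_n^2u_{n+1}^2\right)+O(\delta^2). \label{uv}
\end{equation}
Remainders in $\delta$ are taken at fixed $\lambda$ and hold with all derivatives. Let $\xi_n$ be the amplitude along $w_n'$. To first order, $u_n=c_n\cos\alpha-\xi_n\sin\alpha$ and $v_n=c_n\sin\alpha+\xi_n\cos\alpha$. At $\xi=0$ the quartic term has the form \eqref{arcI}, now with
\begin{equation}
a=\cos^4\alpha+2g_{12}\cos^2\alpha\sin^2\alpha+\sin^4\alpha,\qquad b=B\cos^4\alpha. \label{ab}
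\end{equation}
Up to $O(\delta^2)$, the derivative at $\xi=0$ is
\[
\partial_{\xi_n}R=\tfrac\sigma2c_nU_n-\lambda(c_{n+1}\cos^2\alpha-c_{n-1}\sin^2\alpha),\qquad U_n=a'P_n+b'(P_{n+1}+P_{n-1}).
\]
The functional $\|\xi\|^2/\varepsilon+R$ has a nondegenerate minimum in $\xi$ at $\xi=O(\delta)$. Its value is
\[
R|_{\xi=0}-\frac\varepsilon4\sum_n(\partial_{\xi_n}R)^2+O(\delta^2).
\]
Only the cross term of the square fails to be even under $c_n\to c_{-n}$. Its odd part contributes $\sigma\varepsilon\lambda A/8$, where
\begin{equation}
A(c)=\sum_nc_nc_{n+1}(U_n-U_{n+1}).
\end{equation}
Finally, replace $c_n$ by $(-\sigma)^nc_n$ and multiply by $-\sigma$. The reduced functional on $\|c\|=1$ is
\begin{equation}
G=G_0-\lambda\sin\alpha\cos\alpha\;I+\delta\left(G_e+\frac\sigma6\sin\alpha\cos\alpha\;A\right)+O(\delta^2), \label{G}
\end{equation}
\[
G_0=-\frac12\sum_n(aP_n^2+2bP_nP_{n+1}),\qquad I=\sum_nc_nc_{n+1}.
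\]
Here $G_e$ is invariant under translations and reflections. We will see that $G_0$ sets the width of the soliton, $I$ makes changes of width continuous, and $A$ selects the end at which they occur.

\subsection{Multi-peak solitons}

Put $\gamma=a/b$ and $\gamma_M=-2\cos(2\pi/M)$, so that $\gamma_3=1>\gamma_4=0>\gamma_5>\dots\to-2$. As for other lattice compactons \cite{Parker}, the stationary equations of $G_0$ are linear in the densities.

\medskip\noindent\textbf{Lemma 1.} \emph{If $a>b\ge0$, a single peak is a nondegenerate local minimum of $G_0$. If $b>0$, $L\ge3$ and $\gamma_{L+1}<\gamma=-2\cos p<\gamma_L$ with $0<p<\pi$, the same holds for the $(L-1)$-peak compacton}
\begin{equation}
P_n=C\,[\cos p(n-L/2)-\cos(pL/2)]\quad(0\le n\le L),\qquad P_n=0\ \text{otherwise}. \label{comp}
\end{equation}

\noindent\emph{Proof.} For a single peak the Hessian is diagonal, with entries $2(a-b)$ and $2a$.

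In the second case $2\pi/(L+1)<p<2\pi/L$, so $P_n>0$ for $0<n<L$. Let $V_n=\gamma P_n+P_{n+1}+P_{n-1}$, so that $\partial G_0/\partial P_n=-bV_n$. On the support, $V_n$ equals the constant $\kappa=-2C(1-\cos p)\cos(pL/2)>0$. Hence $c_n=\sqrt{P_n}$ is a critical point.

On the empty sites the Hessian of $G_0/b$ is diagonal and decoupled, with entries $2(\kappa-V_n)$. These equal $2\kappa$ except at $n=0,L$, where
\[
\kappa-V_n=-2C\sin(p/2)\sin[p(L+1)/2]>0.
\]
On the support, the Hessian $Q$ in the variables $P_n$ has eigenvalues $2\cos p-2\cos(l\pi/L)$, $1\le l<L$. The first is negative and the others are positive. Since $QP=-\kappa\mathbf 1$, the space $\sum dP_n=0$ is the $Q$-orthogonal complement of $P$, and $\langle P,QP\rangle=-\kappa<0$. Thus $Q$ is positive definite on that space. \hfill$\square$

\subsection{Peaks enter and leave at opposite ends}

At $\gamma=\gamma_M$ two compactons exchange stability. Exchanges of this kind are known in lattices with nonlinear coupling \cite{Oster}, and degenerate families like Eq.~\eqref{fam} appear in threshold-linear ring networks \cite{Noorman}. Here the exchange consists of two imperfect pitchforks \cite{GS}. We must show that they join into one branch without folds.

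\medskip\noindent\textbf{Lemma 2.} \emph{Suppose that $\gamma$ crosses $\gamma_M$, $M\ge3$, at some $0<\alpha<\pi/2$ with $\gamma'\ne0$. Put $\eta=\gamma-\gamma_M$. Take $\eta_0$, then $\lambda$, then $\delta$ positive and sufficiently small. A smooth curve of nondegenerate local minima of $G$ over $|\eta|\le\eta_0$ joins the continuation of the $(M-2)$-peak compacton at $\eta_0$ to that of an $(M-1)$-peak compacton at $-\eta_0$. The additional peak is on the right if $\sigma\gamma'<0$, and on the left if $\sigma\gamma'>0$.}

\medskip\noindent\emph{Proof.} Reflection reverses $A$ and preserves the other displayed terms of Eq.~\eqref{G}, so we may assume $\sigma\gamma'<0$. We work with $G/b$ and put $j=\sin\alpha\cos\alpha/b>0$ and $p=2\pi/M$. Additive constants are dropped.

\smallskip\emph{Step 1: the degenerate family.} At $\eta=\lambda=\delta=0$ there are critical points $c(s)\ge0$, $|s|\le1$, supported in $1\le n\le M-1$:
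\begin{equation}
P_n=\frac{1-\cos pn+s\tan\frac p2\sin pn}{M}=\frac2M\sin^2\frac{pn}2\,(1+s\beta_n),\qquad\beta_n=\tan\frac p2\cot\frac{pn}2. \label{fam}
\end{equation}
The $\beta_n$ decrease strictly from $1$ to $-1$. On these sites $V_n=\kappa=(4/M)\sin^2(p/2)$. Direct substitution gives
\begin{equation}
\kappa-V_0=P_{M-1}=\frac\kappa2(1-s),\qquad\kappa-V_M=P_1=\frac\kappa2(1+s),\qquad\frac12\sum_nP_n^2=\frac3{4M}+hs^2, \label{id}
\end{equation}
with $h=\tan^2(p/2)/4M$. The point $c(1)$ is the $(M-2)$-peak compacton, and $c(0)$ is the $(M-1)$-peak compacton.

We cover $\Gamma=\{c(s):0\le s\le1\}$ by two overlapping charts.
\begin{itemize}
\item Near $c(1)$ we keep $x=c_0$ and $y=c_{M-1}$, and put $d=y-x$.
\item Near $\{c(s):|s|\le s_0\}$, with $s_0<1$, we keep $s=(P_1-P_{M-1})/\kappa$, and put $d=s$.
\end{itemize}
The Hessian in all other variables is positive definite, by Eq.~\eqref{id} and the argument of Lemma 1. In the second chart $Q$ has the single null vector $\sin pn$, which is the retained direction. We eliminate the other variables by the implicit function theorem. At $\delta=0$ the reduced functions are analytic and even in $d$, because of the reflections $n\to M-1-n$ and $n\to M-n$, respectively.

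Let $\mathcal U$ be a small closed neighborhood of $\Gamma$, and let
\[
\mathcal R=\mathcal U\cap\{|c_0|\le c_{M-1}\le c_1\}.
\]
Critical points in $\mathcal R$ lie on the finite-dimensional graphs just constructed, so sequences of them have convergent subsequences.

\smallskip\emph{Step 2: the symmetric problem, $\delta=0<\lambda$.} We show that every critical point in $\mathcal R$ is of one of two types.

(a) It is a nondegenerate minimum in the interior of $\mathcal R$.

(b) It lies on a face $d=0$, and on no other part of the boundary. It is a nondegenerate minimum at fixed $d$, and the resulting reduced function $f(d^2)$ has $f''(0)>0$ whenever $f'(0)=0$.

Consider the first chart at $\lambda=0$. The eliminated densities are affine in $x^2$ and $y^2$, so the reduced function is a symmetric quadratic polynomial in $x^2,y^2$. At $\eta=0$ it is constant on the axes. By Eq.~\eqref{id}, its $x^2$ derivative at $x=0$ is $\kappa-V_0=y^2$, so it equals $x^2y^2$. Its $\eta$ derivative on the axis $x=0$ is $-hs^2$, with $s=1-2y^2/\kappa$.

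In terms of $X=x+y$ and $Z=xy=(X^2-d^2)/4$, the reduced function for $\lambda\ge0$ is therefore
\begin{equation}
\Psi(X,Z)=Z^2+\eta\,[h_1(X^2-2Z)+q_2(X^2,Z)]-\lambda k(X,Z).
\end{equation}
Here $h_1=4h/\kappa+O(\eta)$, $q_2$ is a quadratic form, and $k$ is analytic, also in $\eta$ and $\lambda$. When all arguments vanish, $k_X=k_0=jc_1(1)>0$. Writing $o(1)$ for terms that vanish with the size of the chart and with $\eta,\lambda$, we have
\begin{equation}
\Psi_X=\eta X\,[2h_1+o(1)]-\lambda\,[k_0+o(1)]. \label{PX}
\end{equation}
This excludes critical points on the face $X=0$. When $\eta=\lambda=0$, the critical set in $\mathcal R$ is exactly $\Gamma$. Compactness then excludes critical points on $\partial\mathcal U$ for small parameters.

Suppose that $\Psi_X=\Psi_Z=0$ and $X>0$. Equation~\eqref{PX} gives $\eta>0$ and $\lambda=O(\eta X)$. Hence
\[
\Psi_{XX}=\eta\,[2h_1+o(1)],\qquad\Psi_{XZ}=O(\eta),\qquad\Psi_{ZZ}=2+o(1),
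\]
and the Hessian of $\Psi$ is positive definite. For $d>0$, $(X,Z)$ are local coordinates, so this proves (a).

On $d=0$ the function is $\Phi(X)=[\frac1{16}+O(\eta)]X^4+\frac12\eta h_1X^2-\lambda k(X,X^2/4)$. At a critical point,
\[
\Phi''=\Phi''-\Phi'/X=[\tfrac12+O(\eta)]X^2+\lambda\,[k_0+o(1)]/X>0 .
\]
So $X$ can be eliminated. If $f'(0)=0$, then $\Psi_X=\Psi_Z=0$. Since $(X,d^2)$ are smooth coordinates for $\Psi$, its positive Hessian gives $f''(0)>0$. This proves (b).

In the second chart, first-order perturbation theory gives
\[
f(s^2)=-\eta hs^2-\lambda jI(c(s))+O(\eta^2+\lambda^2).
\]
Each nonzero term of $I(c(s))$ is a positive multiple of $\ell(s)=\sqrt{(1+s\beta_n)(1+s\beta_{n+1})}$. We have $\ell''=-\frac14(\beta_n-\beta_{n+1})^2\ell^{-3}$, and $\log\ell^{-3}$ has a positive second derivative. Hence $I''''<0$ as a function of $s$. Since $I$ is even,
\[
\frac{d^2I}{d(s^2)^2}=\frac14\int_0^1\!\!\int_0^1t_1^2\,I''''(t_1t_2s)\,dt_1dt_2<0 .
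\]
At a zero of $f'$ we have $\eta=O(\lambda)$, and therefore $f''>0$. This proves (a) for $s>0$ and (b) for $s=0$.

\smallskip\emph{Step 3: the sign of the asymmetry.} We claim that $\partial_dA$ has the sign of $\gamma'$ at both ends of $\Gamma$. From $a=b\gamma$ we get
\begin{equation}
U_n=b\gamma'P_n+b'V_n . \label{U}
\end{equation}
At $c(1)$, $V_n=\kappa$ for $0\le n\le M-1$. Thus $\partial_dA=\frac12(\partial_y-\partial_x)A=b\gamma'c_1^3$.

Along $c(s)$, Eq.~\eqref{U} gives $A=b\gamma'\sum_{n=1}^{M-2}T_n$, with $T_n=c_nc_{n+1}(c_n^2-c_{n+1}^2)$. To first order in $s$,
\[
c_n=\sqrt{2/M}\,\sin(pn/2+\tilde s),\qquad\tilde s=\tfrac s2\tan\tfrac p2 .
\]
Extend this expression to $n=0$ and $n=M$. Then $T_n$ contains only the harmonics $e^{\pm ipn}$ and $e^{\pm2ipn}$, so $\sum_{n=0}^{M-1}T_n=0$ for $M\ge3$. To first order,
\[
\sum_{n=1}^{M-2}T_n=-T_0-T_{M-1}=\frac8{M^2}\,\tilde s\,\sin^3\frac p2 .
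\]
This proves the claim. By continuity, it also holds along the reduced coordinate $d$ at all points of type (b).

\smallskip\emph{Step 4: no folds for $\delta>0$.} For small $\delta$, every critical point in $\mathcal R$ is of type (a). Otherwise a sequence of exceptions with $\delta\to0$ converges to a point of type (b). Near that point we eliminate all variables except $d$. The term $G_e$ does not contribute to the slope at $d=0$. By Step 3 and $\sigma\gamma'<0$, the derivative of the reduced function has the form
\[
-\delta r+d\,\chi(d),\qquad\chi(d)=2f'(d^2)+O(\delta),
\]
with $r$ bounded below by a positive constant. A zero with $d\ge0$ must have $d>0$ and $\chi=\delta r/d>0$. In particular, $f'(0)\ge0$ at the limit point. The second derivative at the zero is
\[
\chi+d\chi'=\delta r/d+4d^2f''(d^2)+O(\delta d).
\]
If $f'(0)>0$, the left side tends to $2f'(0)>0$. If $f'(0)=0$, then $f''>0$, and the right side is positive as $d\to0$. In both cases the points are eventually of type (a), which is a contradiction.

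\smallskip\emph{Step 5: the endpoints.} By Step 4 and compactness, each critical point in $\mathcal R$ continues over the whole interval $|\eta|\le\eta_0$. At $\eta=\eta_0$, the continuation of the $(M-2)$-peak compacton has $X\simeq\lambda k_0/(\eta_0h_1)>0$ and $d=\delta r/\chi>0$. It therefore lies in $\mathcal R$.

Follow it to $\eta=-\eta_0$. As $\delta\to0$ and then $\lambda\to0$, the endpoint can accumulate only at critical points of $G_0$ with nonnegative Hessian. The first chart contains none. Indeed, the only critical point on its axes is the origin, which is a maximum, and off the axes the Hessian in $(x^2,y^2)$ is indefinite. In the second chart $f'=\eta_0h+O(\eta_0^2)>0$, which leaves only $s=0$. This is the compacton on $1\le n\le M-1$, whose additional peak is on the right. \hfill$\square$

\subsection{Displacement engineered by nonlinearities}

Lemma 2 fixes the direction of every step. While the soliton broadens ($\gamma'<0$), it gains a peak on the side $\sigma$. While it contracts ($\gamma'>0$), it loses a peak on the side $-\sigma$. Either event moves its center by $\sigma/2$ relative to the trimers.

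On arc I we have $0<\gamma<1$, and we take the two-peak compacton. On arc II, Eq.~\eqref{ab} gives
\begin{equation}
\gamma=(1+2g_{12}\tan^2\alpha+\tan^4\alpha)/B ,
\end{equation}
which starts in $(\gamma_4,\gamma_3)$ and tends to $+\infty$. Put $m=m(g_{12})$. If $g_{12}>-1$, then $\gamma$ stays positive and crosses $\gamma_3$ once. If $g_{12}<-1$, its minimum is $(1-g_{12}^2)/B=-2\cos[2\pi/W(g_{12})]$. It then falls through $\gamma_4,\dots,\gamma_{m+1}$ and rises through $\gamma_{m+1},\dots,\gamma_3$. In both cases there are $2m-3$ crossings, and admissibility makes them transversal.

We use Lemma 2 at the crossings and continue the minima of Lemma 1 between them. At $\alpha=0$ and $\alpha=\pi/2$, both $S$ and the hopping term vanish, so the branch consists exactly of two peaks and one peak, respectively. This gives the required branch along the limit path, and hence for small $J_4$.

Place the site $(n,i)$ at $n+(i-2)/3$. Along the limit path the center of $w_n$ moves from $n-\frac12$ to $n$. The soliton thus moves by
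\[
\tfrac12+\sigma\,[m(g_{12})-\tfrac32].
\]
The half cycle $0\le\vartheta\le\pi$ is the mirror image traversed backward, so it contributes the same expression with $g_{23}$.

It remains to join the half branches at $\vartheta=\pi$ and $2\pi$. After a translation and a choice of sign, they have the same limit there as $J_4\to0$. In either chart \eqref{E}, both satisfy $\zeta=S^{1/2}(\tilde\mu\phi-\frac12\nabla R)\to0$. They therefore coincide by local uniqueness. The joined branch is smooth because it is nondegenerate. Adding the two contributions proves (i).

If $B=0$ and $g_{12}=g_{23}=1$, then $a>b=0$ along the whole path. The single peak persists and $D=1$.

\subsection{Stability removes the lower limit on the driving frequency}

For $\sigma=+1$ the soliton is a saddle of the energy. We show that its modes of negative and positive energy stay separated in frequency, in the spirit of Krein theory \cite{Aubry}.

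Regard $\ell^2$ as a real Hilbert space, and let $\mathcal J$ be multiplication by $-i$. In units of $N_B$, the linearized generator is $\hat{\mathcal A}=\mathcal J(K+\mathcal B)$, with $\mathcal B=\frac12R''(\phi)-\tilde\mu$. Let $\mathcal L$ be the compression of $K+\mathcal B$ to $\mathcal X=\{\phi,i\phi\}^\perp$, and put $\mathcal A=\mathcal J\mathcal L$. Because $(K+\mathcal B)i\phi=0$, the operator $\hat{\mathcal A}$ is block triangular with diagonal blocks $0,\mathcal A,0$. Linear stability means that $e^{t\mathcal A}$ is bounded uniformly in $t$.

\smallskip\emph{Invertibility.} Let $L_+$ and $L_-$ be the actions of $K+\mathcal B$ on real and imaginary parts. The compression of $L_+$ is invertible by nondegeneracy. The operators $L_+$, $L_-$ and $(H-\mu)/N_B$ differ by compact operators, so all three are Fredholm. Hence $\mu$ lies outside the bands and $\phi$ decays exponentially. The operator $L_-$ is tridiagonal with nonzero hoppings, so constancy of the Wronskian shows that $\phi$ spans its kernel. Thus $\mathcal L$ is invertible.

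\smallskip\emph{Separation of frequencies.} Put $\Omega=1/(2\|S\|)$, so that the spectrum of $K$ lies in $\{0\}\cup[2\Omega,\infty)$. By the mirror symmetry, $\Omega$ is continuous over the full cycle. Let $Y=(K+\Omega)^{-1/2}$. The identity
\[
Y^2=2\|S\|\,[\Pi_w+S(S+2\|S\|)^{-1}]
\]
shows that $Y$ extends continuously to the limit path. It vanishes on arc I. On arc II, $\|Y\|^2=O(\delta)$, and both $\phi$ and the range of $Y$ lie in the subspace with coordinates $u_n,v_n$. On that subspace $R$ has coefficients of order one, by Eq.~\eqref{uv}. For small $J_4$ we conclude that
\begin{equation}
\|Y\mathcal BY\|\le C\delta\quad\text{throughout the cycle}.
\end{equation}
For complex $\Lambda$ with $|\Lambda|=\Omega$, the inverse of $Y(K+\Lambda\mathcal J)Y$ has norm at most $3$. A Neumann series then shows that $\hat{\mathcal A}-\Lambda=\mathcal J(K+\Lambda\mathcal J+\mathcal B)$ is invertible. Integrating the resolvent around this circle gives a Riesz projection $\hat\Pi$ with
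\begin{equation}
\|\hat\Pi-\Pi_w\|\le C\|Y\mathcal BY\|. \label{proj}
\end{equation}

The same estimate applies with $\mathcal B$ replaced by $(H-H_b)/N_B$. It also gives $H-e_0>-N_B\Omega$, so the enclosed band is the lowest one. The projection onto that band is therefore $\Pi_w+O(\delta)$. Since $\|(1-\Pi_w)\phi\|=O(\delta)$, the occupation bound in (ii) follows. At $\vartheta=2\pi$ we have $\tilde\mu\to\sigma$ as $J_4\to0$, while the lowest band lies within $O(J_4^2)=o(N_B)$ of $e_0$. This identifies the gap, which $\mu$ cannot leave, and completes (ii).

\smallskip\emph{A conserved norm.} Let $\Pi$ be the compression of $\hat\Pi$ to $\mathcal X$. It is the Riesz projection of $\mathcal A$ for the same disk. Define
\begin{equation}
\mathcal M=\mathcal L(1-\Pi)-\sigma\mathcal L\Pi .
\end{equation}
We have $\mathcal L\mathcal A=-\mathcal A^T\mathcal L$, and the disk is symmetric about zero. Hence $\mathcal M$ is symmetric and $\mathcal M\mathcal A+\mathcal A^T\mathcal M=0$. Moreover, $\mathcal M$ is invertible and smooth in $\theta$. It is therefore positive definite everywhere if it is so at one point.

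Take $\vartheta=2\pi$ and $J_4\to0$. Then $\Omega\to\infty$, $\|K\|=O(\Omega)$, and $\mathcal B$ stays bounded. By Eq.~\eqref{proj} and $(1-\Pi_w)\phi=O(1/\Omega)$, we have $\Pi=\Pi_w+O(1/\Omega)$ on $\mathcal X$. On the range of $1-\Pi$, the term $K$ dominates and $\mathcal L$ is positive. On the range of $\Pi$, the form of $K$ is $O(1/\Omega)$. This range tends to the span of the empty sites $(n,2)$, where the form of $\mathcal B$ tends to $-\sigma$. Thus $-\sigma\mathcal L$ is positive there. The two ranges are $\mathcal L$-orthogonal, so $\mathcal M>0$. The linearized flow preserves the norm defined by $\mathcal M$, which proves (iii).

\smallskip\emph{Slow driving.} The last step is a standard adiabatic expansion; see Refs.~\cite{Liu,Sparber,FJ} for related results. Write
\[
\psi=\sqrt{N_B}\,e^{i\varphi(t)}\left(\sqrt{1-\|z\|^2}\,\phi(\theta)+z\right),\qquad z\in\mathcal X,
\]
and identify the spaces $\mathcal X$ at different $\theta$ by a smooth family of unitary maps. By gauge invariance, $z$ obeys a closed equation
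\[
\dot z=F_0(z,\theta)+\dot\theta F_1(z,\theta).
\]
The maps $F_0,F_1$ are smooth near $z=0$, with $F_0(0,\theta)=0$ and $\partial_zF_0(0,\theta)=N_B\mathcal A$.

Since $\mathcal A$ is invertible, we can solve successively for $z_1$ and $z_2$ so that $z_a=\omega z_1(\omega t)+\omega^2z_2(\omega t)$ has a residual $O(\omega^3)$. In particular, $z_1=-\Theta'(N_B\mathcal A)^{-1}F_1(0,\Theta)$. Let $\Delta$ be the $\mathcal M$-norm of $z-z_a$. The linear term drops out of its derivative and $\dot{\mathcal M}=O(\omega)$, so
\[
\dot\Delta\le C(\omega^3+\omega\Delta+\Delta^2).
\]
As long as $\Delta\le\omega$ and $t\le\tau_0/\omega$, Gronwall's inequality gives $\Delta\le C'[\Delta(0)+\omega^2]$. If $\Delta(0)=O(\omega^2)$ and $\omega$ is small, this bound holds on the whole interval, and $z=O(\omega)$. We can always take $z(0)=z_a(0)$, and we can take $z(0)=0$ when $\Theta'(0)=0$. This proves (iv) and the theorem. \hfill$\square$

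\section{Opposite transport of solitons from the lowest and highest bands}\label{III}

Let $\mathcal S$ change the sign of every second site. Then $\mathcal SH(\theta+\pi)\mathcal S=-H(\theta)$. The map $\psi\to\mathcal S\bar\psi$ therefore sends solutions with $\sigma=-1$ at $\theta+\pi$ to solutions with $\sigma=+1$ at $\theta$. It preserves densities and exchanges the lowest and highest bands.

Under the hypotheses of the theorem, the single equation with $\sigma=+1$ thus has two linearly stable pumped solitons of equal particle number. Their displacements are
\begin{equation}
D_{\rm low}=m(g_{12})+m(g_{23})-2,\qquad D_{\rm high}=2-D_{\rm low}.
\end{equation}
The sum equals the sum of the two CNs.

Jiang and Zhao observed that multiple pumping in one of these bands comes with trapping in the other, and they suggested that some constraint connects the two \cite{JZ}. In our regime the constraint is this sum rule. Trapping is the case $D_{\rm low}=2$, which occurs whenever $g_{12},g_{23}>-1$. For $D_{\rm low}\ge3$ the upper soliton moves backward, although its band has CN $=+1$.

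\section{Conclusion and discussion}\label{IV}

Constant ISN within a three-site cell can produce every integer displacement at CN $=+1$. The soliton grows at one end and then shrinks from the other, so each additional peak at its greatest width changes the displacement by one cell. Equation~\eqref{U} makes the steps add up, because it ties the left-right asymmetry to the rate of change of the width. Nondegeneracy, the separation of frequencies and the positivity of $\mathcal M$ are open conditions. The displacement and the stability therefore survive small changes of all hoppings, nonlinear coefficients and $N_B$. In particular, anomalous pumping of gap solitons need not have a minimum sweeping rate.

The theorem concerns $J_4\ll J_5\ll1$, large $g_{13}$ and small $N_B$. Displacements outside $\{0,1,2\}$ require $g_{12}$ or $g_{23}$ to have the sign opposite to the on-site terms. The smallness thresholds, including the largest allowed $\omega$, depend on the coefficients and have not been estimated. We do not derive the numerical phase diagram of Ref.~\cite{JZ} at $J_4=J_5=1$. Whether the displacement is unbounded at those hoppings remains open.

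\end{document}
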